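\documentclass[12pt, a4paper]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem}
\newtheorem*{propA}{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{bsp}[thm]{Example}
\newtheorem{bem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Int}{int}

\title{A short proof of the maximum principle \\ for Bianchi-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

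\maketitle

\begin{abstract}
Beitz extended Hamilton's maximum principle for the Ricci flow to \textit{Bianchi-convex sets} that satisfy a star-shapedness assumption. We give a short proof of her theorem, in which a dilation about the star centre reduces the problem to one Lipschitz estimate. We also show that the assumption is unnecessary for the interior of the set, but cannot be omitted for the set itself.
\end{abstract}

\section*{Introduction}

Maximum principles for parabolic systems usually concern convex sets, because diffusion averages the values of a solution. If the derivatives of the solution obey a constraint, less than convexity may be enough. For the Ricci flow
\begin{align*}
\frac{\partial}{\partial t} g_t = -2\,\ric_{g_t},
\end{align*}
such a constraint is provided by the second Bianchi identity.
\medskip

Let $\A$ be the space of algebraic curvature tensors in dimension $n$. Hamilton \cite[Theorem 4.3]{Ham86} showed that the Ricci flow preserves every closed, convex, $O(n)$-invariant set $\Omega \subseteq \A$ that is preserved by
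\begin{align} \label{ODE}
R'(t) = \Phi(R(t)), \qquad \Phi(R) := R^2 + R^{\#}.
\end{align}
This result underlies the sphere theorems in \cite{Ham86, BW, BS}. Beitz \cite{Beitz} noticed that the second fundamental form of $\partial\Omega$ need not be semidefinite. It suffices to control the sums $\sum_i \II(T_i,T_i)$ for tangent tuples $(T_1,\dots,T_n)$ obeying the second Bianchi identity. She called sets with this property \textit{Bianchi-convex}, gave non-convex examples in dimension three, and proved the following result \cite[Theorem 4.4]{Beitz}, where $I \in \A$ is the identity.

\begin{thmA}
Suppose that the closed, $O(n)$-invariant set $\Omega \subseteq \A$ is Bianchi-convex, invariant under \eqref{ODE}, and uniformly transversally star-shaped with respect to $\lambda I$ for some $\lambda \in \R$. Then $\Omega$ is invariant under the Ricci flow.
\end{thmA}

The only earlier proof we know of is hers. It develops properties of tangent cones and a tangency criterion for ODE-invariance of non-convex sets, and derives from these two lemmas on star-shaped sets. It then expands $\Phi$ at a perturbed curvature tensor, using an identity of B\"ohm and Wilking, and balances the resulting error terms by a choice of several interdependent constants.
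\medskip

Two observations make all of these steps unnecessary. First, the star-shapedness assumption says that, on bounded regions, $\Omega$ is star-shaped with respect to every point of a small ball around $S = \lambda I$. Second, if the perturbation $w$ of the curvature tensor $u$ is defined by
\begin{align*}
u - S = h \cdot (w - S), \qquad h = 1 + \varepsilon e^{bt},
\end{align*}
then we can differentiate this equation as it stands, and $\Phi$ never has to be expanded. Geometrically, we enclose $u$ in the dilate $S + h(\Omega - S)$. Its boundary moves outwards with normal speed at least a fixed multiple of $b(h-1)$, while the outward component of $\Phi$ there is at most a fixed multiple of $h-1$. For large $b$, the curvature cannot catch up. No smallness of $\varepsilon$ is needed, and $\Phi$ enters only through a Lipschitz constant.
\medskip

We keep two ideas from \cite{Beitz}: to push the curvature towards $\lambda I$ by an exponentially growing amount, and to apply the second derivative test to a supporting submanifold at the first contact with $\partial \Omega$. First contact arguments and Lipschitz estimates of the reaction term are classical in this subject \cite{Wein, Ham82, Ham86}, and the frame bundle notation is Hamilton's \cite{Ham93}. No result of \cite{Beitz} is used.
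\medskip

Replacing the dilation by a translation gives a statement that needs no star-shapedness.

\begin{propA}
If a closed, $O(n)$-invariant set $\Omega \subseteq \A$ is Bianchi-convex and invariant under \eqref{ODE}, then its interior is invariant under the Ricci flow.
\end{propA}

Section 1 fixes notation and recalls the evolution equation. Sections 2 and 3 state the hypotheses of the theorem and contain one short lemma each. The theorem is proved in Section 4.1. Section 4.2, which is not needed for that proof, contains the proposition and an example showing that the theorem fails for sets that are merely star-shaped.


\section{Preliminaries}

In this section, we view the curvature of a Ricci flow as a function from a compact space of frames to a fixed vector space. The material is standard, and our normalizations agree with \cite{Beitz}.

\subsection{Algebraic curvature tensors}

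The Euclidean vector space $\A$ consists of the symmetric bilinear forms on $\Lambda^2\R^n$ that obey the first Bianchi identity. The group $O(n)$ acts on it by isometries. We write $B_r(A)$ for the closed ball of radius $r$ around $A$, and $[R,A]$ for the segment from $R$ to $A$. Hamilton's map $\Phi: \A \to \A$ is quadratic, hence Lipschitz continuous on bounded sets.

\begin{deff}
A tuple $(T_1,\dots,T_n) \in \A^n$ \textit{satisfies the second Bianchi identity} if $\R^n$ has an orthonormal basis $(b_1,\dots,b_n)$ such that, for all $i,j,k$,
\begin{align*}
T_i(b_j \wedge b_k, \cdot) + T_j(b_k \wedge b_i, \cdot) + T_k(b_i \wedge b_j, \cdot) = 0 .
\end{align*}
\end{deff}

\subsection{The evolution equation on the frame bundle} \label{secFrames}

Let $g_t$, $t \in [0,T)$, be a Ricci flow on a compact $n$-manifold $M$ without boundary, and fix $T_1 \in (0,T)$. Let $O$ be the set of pairs $(p,t)$, where $t \in [0,T_1]$ and $p: \R^n \to (T_xM,g_t)$ is a linear isometry for some $x \in M$. It is an $O(n)$-bundle over $M \times [0,T_1]$, and so it is compact. We define vector fields $X_1,\dots,X_n$ and $D$ on $O$ by their integral curves.
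\begin{itemize}
\item Along $X_i$, the time $t$ is fixed, and $p$ is parallel transported along the $g_t$-geodesic with initial velocity $p(e_i)$, where $e_i$ is the $i$-th standard basis vector.
\item Along $D$, the point $x$ is fixed, $t$ increases with unit speed, and $\frac{d}{dt}p = \Ric_{g_t} \circ p$. By the Ricci flow equation, $p$ remains an isometry.
\end{itemize}
Put $\Delta := \sum_i X_iX_i$ and
\begin{align*}
u: O \to \A, \qquad u(p,t) := p^*Rm_{g_t},
\end{align*}
where the curvature operator $Rm$ of the unit sphere is normalized to be $2I$. Since $X_iu = p^*\nabla_{p(e_i)}Rm_{g_t}$, the tuple $(X_1u,\dots,X_nu)$ satisfies the second Bianchi identity at every point. Hamilton's evolution equation for the curvature (\cite[Section 2]{Ham86}, see also \cite[Section 2]{Ham93}) reads
\begin{align} \label{PDE}
(D - \Delta)u = \Phi(u).
\end{align}


\section{Curvature conditions and star-shaped sets}

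We now recall the two notions of invariance and the star-shapedness assumption, and restate the latter in terms of segments.

\begin{deff}
A set $\Omega \subseteq \A$ is \textit{invariant under \eqref{ODE}} if solutions of \eqref{ODE} that start in $\Omega$ stay in $\Omega$ for as long as they exist. If $\Omega$ is $O(n)$-invariant, a metric $g$ \textit{satisfies} $\Omega$ if $p^*Rm_g \in \Omega$ for every $g$-orthonormal frame $p$. We call $\Omega$ \textit{invariant under the Ricci flow} if, for every Ricci flow on a compact $n$-manifold, $g_t$ satisfies $\Omega$ for all $t$ whenever $g_0$ does.
\end{deff}

\begin{deff}[{\cite[Definition 4.3]{Beitz}}] \label{defStar}
A closed set $\Omega \subseteq \A$ is \textit{uniformly transversally star-shaped with respect to $S \in \A$} if every compact set $K \subseteq \A$ admits an $r>0$ with the following property. For each $R \in K \cap \partial\Omega$, the inclusion $R + \varepsilon B_r(S-R) \subseteq \Omega$ holds for all sufficiently small $\varepsilon \geq 0$.
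\end{deff}

Since $r$ may be decreased, it does not matter whether open or closed balls are used here.

\begin{lem} \label{lemStar}
Let $\Omega$ be as in Definition \ref{defStar}, and let $K = B_\rho(S)$ with $\rho>0$. Then there is an $r>0$ such that
\begin{align*}
[R,A] \subseteq \Omega \qquad \text{for all } R \in \Omega \cap K \text{ and } A \in B_r(S).
\end{align*}
In particular, $(1-\alpha)R + \alpha S \in \Int\Omega$ for all $R \in \Omega \cap K$ and $\alpha \in (0,1]$.
\end{lem}

\begin{proof}
Take $r \leq \rho$ as in Definition \ref{defStar}, so that $[R,A] \subseteq K$. As $\Omega$ is closed, $[R,A]$ has a longest initial segment $[R,R']$ contained in $\Omega$. If $R' \neq A$, then $R' \in K \cap \partial\Omega$. But $A - R' \in B_r(S-R')$, so the segment can be prolonged within $\Omega$, which is impossible. The last claim follows because $\Omega$ contains the ball $(1-\alpha)R + \alpha B_r(S)$.
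\end{proof}


\section{Bianchi-convex sets}

This section contains the definition of Bianchi-convexity and the only lemma that uses it.
\medskip

Let $\Omega \subseteq \A$ be closed and $R \in \partial\Omega$. A \textit{supporting submanifold of $\Omega$ in $R$} is a smooth hypersurface $N$ through $R$ such that, near $R$, the set $\Omega$ lies in the closure of one side of $N$. Let $\n$ be the unit normal pointing to the other side, and let $\II^N(X,Y) = \langle \nabla_XY, \n \rangle$ be the second fundamental form. The signed distance $f$ from $N$ is smooth near $R$, and there it satisfies
\begin{align} \label{signed}
f|_\Omega \leq 0 = f(R), \qquad \grad_R f = \n, \qquad \Hess_R f = -\II^N_R \ \text{ on } T_RN.
\end{align}

\begin{deff}[{\cite[Definition 3.4]{Beitz}}] \label{defBC}
A closed set $\Omega \subseteq \A$ is \textit{Bianchi-convex} if, given $R \in \partial\Omega$ and $\delta>0$, one can find a supporting submanifold $N$ of $\Omega$ in $R$ such that
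\begin{align*}
\sum_{i=1}^n \II^N_P(T_i,T_i) \leq \delta \sum_{i=1}^n \|T_i\|^2
\end{align*}
whenever $P \in N$ and $(T_1,\dots,T_n) \in (T_PN)^n$ satisfies the second Bianchi identity.
\end{deff}

The next lemma is the usual derivative test. Its spatial part is the argument of \cite[Lemma 3.6]{Beitz}.

\begin{lem} \label{lemContact}
Let $\Omega$ be Bianchi-convex, and let $w: O \to \A$ be smooth with $(X_1w,\dots,X_nw)$ satisfying the second Bianchi identity. Suppose that $w$ maps $\{t \leq t_0\}$ into $\Omega$, where $t_0>0$, and that $R := w(z) \in \partial\Omega$ for a point $z$ with time $t_0$. Then there is a unit vector $\n \in \A$ such that
\begin{enumerate}
\item[(a)] $\langle \n, \gamma'(0) \rangle \leq 0$ for every smooth curve $\gamma: [0,s_0) \to \Omega$ with $\gamma(0) = R$,
\item[(b)] $\langle \n, (D-\Delta)w(z) \rangle \geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\delta>0$, take $N$ as in Definition \ref{defBC}, with signed distance $f$ and normal $\n_\delta$ at $R$. By \eqref{signed}, $f \circ \gamma$ has a local maximum at $0$, so $\n_\delta$ satisfies (a). Applying this to $w$ along the integral curves of $-D$ and $\pm X_i$ from $z$, we get $\langle \n_\delta, Dw(z) \rangle \geq 0$ and $T_i := X_iw(z) \in T_RN$. Along the integral curve of $X_i$, the function $f \circ w$ has a local maximum at $z$, so
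\begin{align*}
0 \geq X_iX_i(f \circ w)(z) = \langle \n_\delta, X_iX_iw(z) \rangle - \II^N_R(T_i,T_i).
\end{align*}
Summing over $i$ gives $\langle \n_\delta, (D-\Delta)w(z) \rangle \geq -\delta \sum_i \|T_i\|^2$. Any accumulation point $\n$ of the unit vectors $\n_\delta$ as $\delta \to 0$ therefore satisfies (a) and (b).
\end{proof}


\section{The maximum principle}

We first prove the theorem and then discuss to what extent star-shapedness is needed.

\subsection{Proof of the theorem}

\begin{thm} \label{main}
Suppose that the closed, $O(n)$-invariant set $\Omega \subseteq \A$ is Bianchi-convex, invariant under \eqref{ODE}, and uniformly transversally star-shaped with respect to $S = \lambda I$. Then $\Omega$ is invariant under the Ricci flow.
\end{thm}

\begin{proof}
Let $g_0$ satisfy $\Omega$, and define $O$ and $u$ as in Section \ref{secFrames}. Since $T_1<T$ is arbitrary, it suffices to show that $u(O) \subseteq \Omega$. Choose a ball $K = B_\rho(S)$ containing $u(O)$, a Lipschitz constant $L$ of $\Phi|_K$, and $r$ as in Lemma \ref{lemStar}. Fix $b > L\rho/r$. For $\varepsilon>0$, define $w: O \to K$ by
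\begin{align} \label{dilation}
u - S = h \cdot (w-S), \qquad h := 1 + \varepsilon e^{bt}.
\end{align}
We claim that $w(O) \subseteq \Int\Omega$. Letting $\varepsilon \to 0$ then proves the theorem, because $\Omega$ is closed.
\medskip

At $t=0$, the claim holds by Lemma \ref{lemStar} with $\alpha = 1 - 1/h$. If it fails somewhere, then by compactness it fails at a point $z \in O$ with least time $t_0>0$. By continuity, $w$ maps $\{t \leq t_0\}$ into $\Omega$, and $R := w(z) \in \partial\Omega$. As $h$ depends only on $t$, the tensors $X_iw = X_iu/h$ satisfy the second Bianchi identity. So Lemma \ref{lemContact} provides a unit vector $\n$. The solution of \eqref{ODE} starting at $R$ runs in $\Omega$, and by Lemma \ref{lemStar} so does the segment $[R, S + r\n]$. For these two curves, (a) says that
\begin{align} \label{normal}
\langle \n, \Phi(R) \rangle \leq 0 \qquad \text{and} \qquad \langle \n, R - S \rangle \geq r.
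\end{align}
Applying $D-\Delta$ to \eqref{dilation} and using \eqref{PDE}, we obtain
\begin{align*}
\Phi(u) = h\,(D-\Delta)w + b(h-1)(w-S).
\end{align*}
We evaluate this at $z$ and take the scalar product with $\n$. By (b), \eqref{normal} and $u - w = (h-1)(w-S)$,
\begin{align*}
b(h-1)r \leq \langle \n, \Phi(u) \rangle \leq \langle \n, \Phi(u) - \Phi(w) \rangle \leq L\|u-w\| \leq L(h-1)\rho.
\end{align*}
Since $h>1$, this contradicts $b > L\rho/r$.
\end{proof}

\begin{bem}
The proof uses neither the formula for $\Phi$ nor the fact that $S$ is a multiple of $I$. It applies to any smooth solution $u: O \to \A$ of \eqref{PDE} whose derivatives $X_iu$ satisfy the second Bianchi identity, with an arbitrary smooth reaction term $\Phi$.
\end{bem}

\subsection{The role of star-shapedness}

Star-shapedness matters only if the initial curvature touches $\partial\Omega$. For convex sets, statements like the next one follow from strong maximum principles for systems; see \cite{Wein} and \cite{Evans}, where the distance to the boundary is also the quantity under control.

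\begin{prop}
If a closed, $O(n)$-invariant set $\Omega \subseteq \A$ is Bianchi-convex and invariant under \eqref{ODE}, then $\Int\Omega$ is invariant under the Ricci flow.
\end{prop}

\begin{proof}
Let $g_0$ satisfy $\Int\Omega$, and choose $\varepsilon \in (0,1)$ with $B_\varepsilon(u) \subseteq \Int\Omega$ on $\{t=0\}$. Let $L$ be a Lipschitz constant of $\Phi$ on the $1$-neighbourhood of $u(O)$, fix $b>L$, and put $\eta := \varepsilon e^{-bt}$. We claim that $u + \eta A \in \Int\Omega$ on $O$ for all $A \in B_1(0)$. The case $A = 0$ is the proposition.

If the claim fails, choose a pair $(z,A) \in O \times B_1(0)$ at which it fails and whose time $t_0>0$ is least. Then $B_\eta(u) \subseteq \Omega$ on $\{t \leq t_0\}$, and Lemma \ref{lemContact} applies at $z$ to $w := u + \eta A$, since $X_iw = X_iu$. The segment from $w(z)$ to $u(z) + \eta\n$ lies in $\Omega$, so (a) gives $\langle \n, A \rangle \geq 1$. As before, $\langle \n, \Phi(w(z)) \rangle \leq 0$. Hence, at $z$,
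\begin{align*}
0 \leq \langle \n, (D-\Delta)w \rangle = \langle \n, \Phi(u) - b\eta A \rangle \leq \langle \n, \Phi(u) - \Phi(w) \rangle - b\eta \leq (L-b)\eta < 0,
\end{align*}
which is absurd.
\end{proof}

For $\Omega$ itself, even ordinary star-shapedness is not enough.

\begin{bsp}
The closed, $O(3)$-invariant cone
\begin{align*}
\Omega := \{ R \in \mathcal{A}_3 \mid R \geq 0 \text{ and } \operatorname{rank} R \leq 1 \}
\end{align*}
is star-shaped with respect to $0$. It is Bianchi-convex: if $\omega \neq 0$ lies in the kernel of $R \in \Omega$, then the hyperplane $\{A \mid A(\omega,\omega) = 0\}$ supports $\Omega$ in $R$. In dimension three, $R^{\#}$ is the adjugate of $R$ and so vanishes on $\Omega$. The solution of \eqref{ODE} starting at $R \in \Omega$ is therefore $R/(1 - t\,\tr R)$, which stays in $\Omega$.

Let $a: [0,3] \to \R$ be smooth and concave, equal to $\sin s$ near $0$ and constant on $[1,3]$. With $s \in [0,3]$ and $\theta, \varphi \in \R/2\pi\mathbb{Z}$, the formula
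\begin{align*}
g_0 = ds^2 + a(s)^2 d\theta^2 + a(3-s)^2 d\varphi^2
\end{align*}
defines a smooth metric on $S^3$. On each of the sets $\{s<2\}$ and $\{s>1\}$, it is the product of a non-negatively curved disc and a circle. So $g_0$ satisfies $\Omega$.

Hamilton's strong maximum principle \cite[Section 8]{Ham86} states that, on a compact connected manifold with $Rm_{g_0} \geq 0$, the image of $Rm_{g_t}$ has constant rank and is invariant under parallel transport for all small $t>0$. If $g_t$ satisfied $\Omega$ at such a time, this rank would be $0$ or $1$. In both cases, the simply connected manifold $(S^3,g_t)$ would carry a non-zero parallel, hence harmonic, $2$-form. This contradicts $H^2(S^3;\R) = 0$, so $\Omega$ is not invariant under the Ricci flow.
\end{bsp}

\end{document}
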